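\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}
\title[Sharp super poly-harmonic properties]{Sharp super poly-harmonic properties for supersolutions of higher-order fractional Laplacians and for their powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inequality $(-\Delta)^su\geq0$ in $\R^n$ for arbitrary real order. For $0<t<s$ we prove that $(-\Delta)^tu\geq0$ as soon as $u$ lies in the natural domain $\LL_{2t}$ of $(-\Delta)^t$, whatever the sign of $u$. For $s>1$, a nonnegative supersolution is super poly-harmonic if and only if its averages grow subquadratically. This is the optimal form of a theorem of Cao, Dai and Qin. We then extend the property from $u$ to its powers $u^q$, $q\geq1$, up to the conformal exponent. The extension holds for all $q$ exactly when $t\leq2$, and for all $t$ exactly when $q$ is an integer. It also holds whenever $q\geq2\lceil t/2\rceil-1$, a threshold that is sharp up to a constant factor. For $t=3$ and integer $s$ we find the exact range of dimensions at the conformal exponent, which solves an open problem on the sign of the sixth-order $Q$-curvature. Liouville theorems for Hardy--H\'enon equations follow as an application.
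\end{abstract}
\maketitle
{\small {\bf Keywords:} Super poly-harmonic properties; Higher-order fractional Laplacians; Riesz potentials; $Q$-curvature; Liouville theorems.}

\section{Introduction}
\subsection{Background and setting of the problem}
Let $n\geq1$ and $s>0$. The subject of this paper is the problem
\begin{equation}\label{PDE}
(-\Delta)^su=\mu\geq0\quad\text{in }\R^n,\qquad u\in\LL_{2s},
\end{equation}
where $\LL_{2s}:=L^1\big(\R^n,(1+|x|)^{-n-2s}dx\big)$. On Schwartz functions, $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$, and one has the standard bound
\begin{equation}\label{decay}
|(-\Delta)^s\varphi(x)|\leq C_\varphi(1+|x|)^{-n-2s},
\end{equation}
with $C_\varphi$ a Schwartz seminorm of $\varphi$. Hence $\langle(-\Delta)^su,\varphi\rangle:=\int u\,(-\Delta)^s\varphi$ defines a tempered distribution for $u\in\LL_{2s}$. All inequalities are understood in this sense, so $\mu$ is a measure of polynomial growth. Nothing else is assumed about $\mu$. In particular it may be any nonlinearity $f(x,u,Du,\cdots)\geq0$.

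For $0<2s<n$, $I_{2s}\mu=c_{n,s}|x|^{2s-n}*\mu$ is the Riesz potential, and $\RR_s$ denotes the class of functions $c+I_{2s}\mu\not\equiv+\infty$ with $c\geq0$ constant and $\mu\geq0$. We measure growth by the averages
\[
M(R):=R^{-n}\int_{B_R}|u|\,dx,\qquad T_r(R):=R^{2r}\int_{\R^n}\frac{|u(x)|}{(R+|x|)^{n+2r}}\,dx .
\]

\subsection{Super poly-harmonic properties of solutions}
A solution is called super poly-harmonic if the lower powers of $-\Delta$ applied to it are also nonnegative. This property replaces the maximum principle in the theory of higher-order equations. For integer orders see Lin \cite{Lin}, Wei and Xu \cite{WX}, Caristi, D'Ambrosio and Mitidieri \cite{CDM}, and Ng\^o and Ye \cite{NY}.

For $s=m+\frac\alpha2$ with $m\geq1$ an integer, $0<\alpha<2$ and $n\geq2$, Cao, Dai and Qin \cite[Theorem 1.1]{CDQ} proved that nonnegative classical solutions $u\in\LL_\alpha$ satisfy $(-\Delta)^{i+\frac\alpha2}u\geq0$ for $i=0,\dots,m-1$. Ao, Gonz\'alez, Hyder and Wei \cite{AGHW} obtained $(-\Delta)^tu\geq0$ for $t_0\leq t<s$, with no sign condition on $u$, provided that $2s<n$ and $u\in\LL_{2t_0}$ for some $t_0<\frac12$. In the class $\LL_{2s}$ itself, superlinear power nonlinearities with $2s<n$ were treated in \cite{AGHW} and by Yang \cite{Yang}; see also Xu \cite{Xu}. Our first result removes the restrictions on sign, order and dimension simultaneously.

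\begin{thm}\label{ThmA}
Assume $n\geq1$ and $0<t<s$. Suppose that $u\in\LL_{2t}$ is a solution to \eqref{PDE}, possibly sign-changing. Then $(-\Delta)^tu\geq0$. More precisely, $(-\Delta)^tu=I_{2(s-t)}\mu$ if $2(s-t)<n$, while $\mu=0$ and $(-\Delta)^tu=0$ if $2(s-t)\geq n$.
\end{thm}

\begin{rem}
Taking $t=i+\frac\alpha2$ and applying Theorem \ref{ThmA} to $u$ and to $-u$ gives Theorems 1.1 and 1.2 of \cite{CDQ}, without the hypothesis $u\geq0$. For $t\notin\N$, the condition $u\in\LL_{2t}$ is the one under which $(-\Delta)^tu$ is defined. For $t\in\N$, the example $(-1)^{t+1}|x|^{2t}$ shows that no larger space $\LL_{2t'}$ would do.
\end{rem}

One would like to drop every growth condition beyond $u\in\LL_{2s}$ when $u\geq0$. The example $u=|x|^2$ rules this out for all $s>1$. The next theorem shows that quadratic growth is the exact threshold.

\begin{thm}\label{ThmB}
Assume $n\geq1$ and $s>1$. For a solution $u\geq0$ to \eqref{PDE}, the following are equivalent:
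\begin{itemize}
\item[(a)] $u\in\LL_{2t}$ and $(-\Delta)^tu\geq0$ for every $t\in(0,s)$;
\item[(b)] $-\Delta u\geq0$;
\item[(c)] $M(R)=o(R^2)$ as $R\to\infty$;
\item[(d)] $\liminf_{R\to\infty}R^{-2}T_s(R)=0$;
\item[(e)] for some constant $c\geq0$, $u=c+I_{2s}\mu$ if $2s<n$, and $u=c$ if $2s\geq n$.
\end{itemize}
\end{thm}

\subsection{Super poly-harmonic properties of powers of solutions}
By Theorem \ref{ThmB}, the nonconstant solutions considered in \cite{CDQ} belong to $\RR_s$, with $2s<n$. We now ask for more: is $(-\Delta)^t(u^q)\geq0$ for $q\geq1$? A necessary condition for this to hold throughout $\RR_s$ is
\begin{equation}\label{range}
q\leq q_*:=\frac{n-2t}{n-2s}.
\end{equation}
Indeed, let $u=|x|^{2s-n}$ and $q>q_*$. Either $u^q\notin L^1_{loc}$, or $(-\Delta)^t(u^q)$ is a nonzero distribution homogeneous of degree less than $-n$, hence not a measure.

The endpoint is geometric. The $Q$-curvature $Q^{(2t)}_g$ of the metric $g=u^{\frac4{n-2s}}|dx|^2$ has the sign of $(-\Delta)^t(u^{q_*})$, so the question is whether $Q_g^{(2s)}\geq0$ forces $Q_g^{(2t)}\geq0$. The case $s=2$, $t=1$ goes back to Fazly, Wei and Xu \cite{FWX} and to Gursky and Malchiodi \cite{GM}, and fractional orders are discussed in \cite{AGHW}. For integers $s=m$ and $t=k$, Li and Xu \cite{LX} proved positivity for $k=1,2$ under a lower bound on $Q_g^{(2m)}$ at infinity, and conjectured it for all $k<m$. For $k=3$, V\'etois and Zeitler \cite{VZ} proved it for $n\leq4m-6$ and disproved it for large $n$. Liu, Sun and Zhang \cite{LSZ} extended the positive range to about $4.43m$, gave counterexamples beyond about $9.74m$, and left the location of the transition open. We know of no earlier result for $k\geq4$ or for non-integer $t>1$.

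\smallskip
{\em (i) Positivity in all orders.}

\begin{thm}\label{ThmC}
Assume $0<t\leq s<\frac n2$ and $1\leq q\leq\frac{n-2t}{n-2s}$. Suppose that
\begin{equation}\label{cond}
q\in\N\qquad\text{or}\qquad q\geq2\lceil t/2\rceil-1.
\end{equation}
Then $u^q\in\LL_{2t}$ and $(-\Delta)^t(u^q)\geq0$ for every $u\in\RR_s$.
\end{thm}

The case $q=1$ is the usual super poly-harmonic property. Condition \eqref{cond} is automatic for $t\leq2$. Taking $q=q_*$ gives the following.

\begin{cor}
Let $g=u^{\frac4{n-2s}}|dx|^2$ with $u\in\RR_s$ smooth and positive. Then $Q_g^{(2t)}\geq0$ for all real $0<t\leq\min\{2,s\}$. If $s=m$ and $3\leq k<m$ are integers, then $Q^{(2k)}_g\geq0$ whenever $n-2m$ divides $2(m-k)$ or $n-2m\leq\frac{m-k}{\lceil k/2\rceil-1}$. In particular, for $n=2m+1$ and $n=2m+2$, all of $Q_g^{(2)},Q_g^{(4)},\dots,Q_g^{(2m)}$ are nonnegative.
\end{cor}

{\em (ii) Sharpness.}

\begin{thm}\label{ThmD}
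Let $q=\frac{n-2t}{n-2s}$ and $u_\varepsilon=1+(\varepsilon+|x|^2)^{s-\frac n2}\in\RR_s$. For small $\varepsilon>0$, the function $(-\Delta)^t(u_\varepsilon^q)$ is negative somewhere in each of the following situations:
\begin{itemize}
\item[(a)] $2<t<s$ are fixed real numbers and $n$ is large;
\item[(b)] a non-integer $q>1$ and a real $t\geq t_q$ are fixed, $n$ is large and $s=\frac n2-\frac{n-2t}{2q}$.
\end{itemize}
Here $t_q$ depends only on $q$, and one can take $t_q=9q$ if $q\in2\N+\frac12$.
\end{thm}

Thus the orders for which Theorem \ref{ThmC} holds without any condition like \eqref{cond} are exactly $t\leq2$, and the exponents for which it does so are exactly the integers. Moreover, any threshold in \eqref{cond} must grow linearly in $t$.

\smallskip
{\em (iii) The exact range for $t=3$.}
For integers $m\geq4$ and $n>2m$, put $a=\frac n2-m+2$, $b=a-1$, $h=m-1$, and let $\Phi(\sigma)=c_0+c_1\sigma+c_2\sigma^2$ with
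\begin{equation}\label{Phi}
\begin{gathered}
c_0=(h-2)^2+\frac{2(h+2)(h^2-3h+1)}{b}+\frac{(h-1)h(h+1)(h+2)}{b^2},\\
c_1=-4a^2+6a(h-2)+6h(h+2),\qquad c_2=4a^2+8b(a-h).
\end{gathered}
\end{equation}

\begin{thm}\label{ThmE}
Assume $m\geq4$ is an integer and $n>2m$. Then $(-\Delta)^3\big(u^{\frac{n-6}{n-2m}}\big)\geq0$ for every $u\in\RR_m$ if and only if $\Phi(1/N)\geq0$ for $N=1,\dots,n$.
\end{thm}

\begin{rem}
For $m=4,5,6,7$ the criterion reads $n\leq19,28,38,48$ respectively, whereas positivity was known for $n\leq11,15,20,24$ \cite{LSZ}. The necessity comes from regular simplices, which are the configurations used in \cite{LSZ} (with $N=10$). The new point is that no other configuration does better.
\end{rem}

\begin{rem}
Our conclusions are weak inequalities, while those of \cite{LX,VZ,LSZ} are strict in their ranges. For $t>2$ and non-integer $q<2\lceil t/2\rceil-1$, we do not determine the exact range of validity outside the setting of Theorem \ref{ThmE}.
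\end{rem}

\subsection{Integral representation and Liouville theorems}
For Hardy--H\'enon nonlinearities the growth condition in Theorem \ref{ThmB} is automatic.

\begin{thm}\label{ThmF}
Assume $n\geq1$, $s>1$, $p>0$ and $d>-2s\min\{1,p\}$. Suppose that $u\geq0$ solves \eqref{PDE} and that $\mu\geq C^{-1}|x|^du^p$ outside some ball. Then $u=I_{2s}\mu$ if $2s<n$, and $u=0$ if $2s\geq n$.
\end{thm}

\begin{rem}
For the equation with $p>1$ and $2s<n$, see \cite{AGHW,NY,Yang}. The hypothesis of \cite{LX} is a special case, so the metrics considered there have $u\in\RR_m$. Next let $s\in(1,\frac n2)\setminus\N$, $d\geq0$ and $0<p<\frac{n+2s+2d}{n-2s}$. By \cite[Theorem 1.10]{CDQ}, zero is the only continuous nonnegative solution of $u=I_{2s}(|x|^du^p)$. By Theorem \ref{ThmF}, the same is true for $(-\Delta)^su=|x|^du^p$ in the whole class $\LL_{2s}$, including the exponents $p\leq1$.
\end{rem}

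Theorems \ref{ThmA} and \ref{ThmB} are proved in Section 2, and Theorems \ref{ThmC}, \ref{ThmD}, \ref{ThmE} and \ref{ThmF} in Sections 3 to 6. The Appendix decides, for non-integer $s$, whether $T_s$ can be replaced by $M$ in condition (d). The letter $C$ stands for positive constants that may change at each occurrence.

\section{Proof of Theorems \ref{ThmA} and \ref{ThmB}}
Both theorems come from truncating the heat kernel formula for the Riesz kernel. Let $p_\tau$ be the heat kernel. For $0\leq t<s$, put $\beta=s-t$ and
\[
\Psi_R:=\frac1{\Gamma(\beta)}\int_0^{R^2}\tau^{\beta-1}p_\tau\,d\tau\geq0 .
\]
As $R\to\infty$, $\Psi_R$ increases to the kernel of $I_{2\beta}$ if $2\beta<n$, and to $+\infty$ if $2\beta\geq n$.

\begin{lem}\label{split}
Let $r=s$ if $t\in\{0,1,2,\dots\}$, and $r=t$ otherwise. If $u\in\LL_{2r}$ solves \eqref{PDE}, then
\begin{equation}\label{2-1}
(-\Delta)^tu=\Psi_R*\mu+E_R,\qquad |E_R|+R|\nabla E_R|\leq CR^{-2t}T_r(R)\quad\text{in }B_{2R}.
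\end{equation}
\end{lem}

\begin{proof}
The Fourier transform of $\Psi_R$ is smooth with bounded derivatives. Define $W$ by
\[
\widehat W(\xi):=|\xi|^{2t}-|\xi|^{2s}\widehat{\Psi}_1(\xi)=\frac{|\xi|^{2t}}{\Gamma(\beta)}\int_{|\xi|^2}^\infty\tau^{\beta-1}e^{-\tau}d\tau .
\]
If $\chi\in C_c^\infty$ equals $1$ near $0$, then $\widehat W$ differs from $|\xi|^{2t}\chi-|\xi|^{2s}\chi\widehat\Psi_1$ by a Schwartz function. The term $|\xi|^{2t}\chi$ is itself Schwartz when $t$ is an integer. So \eqref{decay} gives $|W|+|\nabla W|\leq C(1+|x|)^{-n-2r}$.

Put $W_R=R^{-n-2t}W(\cdot/R)$. For $\varphi\in C_c^\infty$, the function $\Psi_R*\varphi$ is Schwartz and
\[
(-\Delta)^s(\Psi_R*\varphi)=(-\Delta)^t\varphi-W_R*\varphi .
\]
Integrating against $u$ gives \eqref{2-1} with $E_R=W_R*u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
We have $T_s\leq T_t$, and $R^{-2t}T_t(R)\to0$ by dominated convergence. Hence $E_R\to0$ locally uniformly, and $\Psi_R*\mu\to(-\Delta)^tu$ as distributions. Monotone convergence gives both assertions.
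\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
A dyadic decomposition gives
\begin{equation}\label{2-2}
T_r(R)\leq C\sum_{j\geq0}2^{-2rj}M(2^jR).
\end{equation}
Clearly (a) implies (b). Under (b), $M$ is nonincreasing, so (c) holds. Since $s>1$, (c) and \eqref{2-2} give (d). Under (d), apply \eqref{2-1} with $t=1$ along a sequence on which $R^{-2}T_s(R)\to0$. This gives (b).

Assume (b). Then $M$ and $T_s$ are bounded on $[1,\infty)$. By \eqref{2-1} with $t=0$, we have $u=\Psi_R*\mu+E_R$, and $E_R$ tends locally uniformly to a constant $c$ along a sequence. If $2s\geq n$, monotone convergence forces $\mu=0$ and $u=c$. If $2s<n$, it gives $u=c+I_{2s}\mu$. In this case $\int(1+|y|)^{2s-n}d\mu<\infty$, and therefore
\[
R^{-n}\int_{B_R}I_{2s}\mu\leq C\int(R+|y|)^{2s-n}d\mu(y)\to0 .
\]
Thus $c\geq0$, and (e) holds.

Finally, under (e) the last estimate shows that $M$ is bounded on $[1,\infty)$. By \eqref{2-2}, $u\in\LL_{2t}$ for all $t>0$, and Theorem \ref{ThmA} gives (a).
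\end{proof}

\section{Proof of Theorem \ref{ThmC}}
We write products of kernels as superpositions of bubbles by means of Feynman parameters, and then expand $u^q$ around a single kernel. The second step, like the form of condition \eqref{cond}, is modelled on the theorem of FitzGerald and Horn \cite{FH} on entrywise powers of positive definite matrices.

Put $\lambda=\frac n2-s$ and $\kappa=\frac n2-t$, so that $q\lambda\leq\kappa$. We use two standard facts. The first is the bubble identity (see \cite{Lieb})
\begin{equation}\label{bubble}
(-\Delta)^t(1+|x|^2)^{-\kappa}=\Lambda_{n,t}(1+|x|^2)^{-\kappa-2t},\qquad\Lambda_{n,t}=4^t\,\Gamma(\tfrac n2+t)/\Gamma(\tfrac n2-t).
\end{equation}
The second concerns functions $F\in C_b^\infty$, that is, bounded together with all derivatives. Let $k=\lceil t\rceil$ and suppose $F=O(|x|^{2k})$ at $0$. If $t\notin\N$, integration by parts in the singular integral for $(-\Delta)^{t-k+1}(-\Delta)^{k-1}F$ gives
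\begin{equation}\label{kernel}
(-\Delta)^tF(0)=\frac{4^t\,\Gamma(\frac n2+t)}{\pi^{n/2}\,\Gamma(-t)}\int_{\R^n}\frac{F(x)}{|x|^{n+2t}}\,dx ,
\end{equation}
and $\Gamma(-t)$ has the sign $(-1)^k$. If $t=k$, then $\Delta^kF(0)$ is a positive multiple of the spherical mean of the Taylor term of $F$ of degree $2k$. In both cases,
\begin{equation}\label{sign}
F\geq0,\quad F=O(|x|^{2k})\qquad\Longrightarrow\qquad(-1)^k(-\Delta)^tF(0)\geq0 .
\end{equation}

\emph{Step 1. Reduction to finite sums of bubbles.}
For $Y\in\R^{n+1}$ let $K_Y(x)=|(x,0)-Y|^{-2\lambda}$, and let $X=L^q\big((1+|x|)^{-n-2t}dx\big)$. Since $2q\lambda<n$, the map $y\mapsto K_{(y,0)}$ is continuous from $\R^n$ to $X$. Splitting the integral at $|x-y|=\frac12(1+|y|)$ gives $\|K_{(y,0)}\|_X\leq C(1+|y|)^{-2\lambda}$. Hence $I_{2s}\mu$ is a convergent Bochner integral in $X$.

Also $K_{(y,\varepsilon)}\to K_{(y,0)}$ as $\varepsilon\to0$, and $L^{2\lambda}K_{(0,L)}\to1$ as $L\to\infty$, both in $X$. So every $u\in\RR_s$ is a limit in $X$ of finite sums $\sum c_iK_{Y_i}$, with $c_i>0$ and $Y_i$ in the open upper half space $\R^{n+1}_+$. The $q$-th powers then converge in $\LL_{2t}$. It therefore suffices to treat such a sum $u$. After a translation we need only show $(-\Delta)^t(u^q)(0)\geq0$, and we may assume $u(0)=1$.

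For $y=(y',y_{n+1})\in\R^{n+1}$ set
\[
P_y(x):=1-2x\cdot y'+|x|^2|y|^2 .
\]
Then $K_Y=|Y|^{-2\lambda}P_y^{-\lambda}$ with $y=Y/|Y|^2$. Thus
\begin{equation}\label{nu}
u=\int P_y^{-\lambda}\,d\nu(y)
\end{equation}
for a finitely supported probability measure $\nu$ on $\R^{n+1}_+$. For $y\in\R^{n+1}_+$, $P_y$ is comparable to $1+|x|^2$ and $|D^jP_y|\leq CP_y$. Consequently all the functions to which we apply $(-\Delta)^t$ below belong to $C_b^\infty$.

\emph{Step 2. Products of kernels.}
Let $y_1,\dots,y_J\in\R_+^{n+1}$ and $a_1,\dots,a_J>0$ with $\sum a_i=q\lambda$. Put $y_0=0$ and $a_0=\kappa-q\lambda$, and omit this index if $a_0=0$. Since $P_0\equiv1$, Feynman's formula gives
\[
\prod_{i=1}^JP_{y_i}^{-a_i}=\int\Big(\sum_{i=0}^J\theta_iP_{y_i}\Big)^{-\kappa}d\pi(\theta).
\]
Here $\pi$ is the probability measure on the simplex $\{\theta_i\geq0,\ \sum\theta_i=1\}$ with density proportional to $\prod\theta_i^{a_i-1}$. It does not depend on the $y_i$. With $A=\sum\theta_iy_i'$ and $B=\sum\theta_i|y_i|^2$, we have
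\[
\sum\theta_iP_{y_i}(x)=B\Big(\Big|x-\frac AB\Big|^2+\frac{D_\theta}{B^2}\Big),\qquad D_\theta(y_1,\dots,y_J):=B-|A|^2 .
\]
By convexity, $D_\theta\geq\sum\theta_iy_{i,n+1}^2$. So $D_\theta$ is a positive semidefinite quadratic form on $(\R^{n+1})^J$, and it is positive at our points for $\pi$-almost every $\theta$. The integrand is bounded in $C_b^\infty$ uniformly in $\theta$. Translating and rescaling \eqref{bubble}, we get
\begin{equation}\label{product}
(-\Delta)^t\Big(\prod_{i=1}^JP_{y_i}^{-a_i}\Big)(0)=\Lambda_{n,t}\int D_\theta(y_1,\dots,y_J)^t\,d\pi(\theta)\geq0 .
\end{equation}
If $q\in\N$, then $u^q$ is a positive combination of such products, and the theorem follows.

\emph{Step 3. Powers of the deviation from one kernel.}
Let $\bar y=\int y\,d\nu$, $u_0=P_{\bar y}^{-\lambda}$ and $\phi=u-u_0$. Then $\phi(0)=0$ and $\nabla\phi(0)=0$, so $\phi=O(|x|^2)$. We claim that
\begin{equation}\label{good}
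(-\Delta)^t\big(\phi^jP_z^{-(q-j)\lambda}\big)(0)\geq0\qquad\text{for }z\in\R^{n+1}_+\text{ and integers }0\leq j<t,\ j\leq q .
\end{equation}
By \eqref{product}, the left side equals
\[
\Lambda_{n,t}\iint D_\theta(y_1,\dots,y_j,z)^t\,d(\nu-\delta_{\bar y})^{\otimes j}\,d\pi(\theta).
\]
For fixed $\theta$, $D_\theta$ is the squared Euclidean norm of a linear map. Moreover $|v|^{2t}$ is a positive multiple of the average of $|\omega\cdot v|^{2t}$ over unit vectors $\omega$. So it is enough to prove that
\begin{equation}\label{oneD}
\int G\big(c+\ell_1(y_1)+\dots+\ell_j(y_j)\big)\,d(\nu-\delta_{\bar y})^{\otimes j}\geq0,\qquad G(\xi)=|\xi|^{2t},
\end{equation}
for $c\in\R$ and linear forms $\ell_i$. As $\bar y$ is the barycenter of $\nu$, Taylor's formula gives
\[
\int G(c+\ell(y))\,d(\nu-\delta_{\bar y})=\int\!\!\int_0^1(1-\tau)\,\ell(y-\bar y)^2\,G''\big(c+\ell(\bar y)+\tau\ell(y-\bar y)\big)\,d\tau\,d\nu .
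\]
Applying this in each variable turns the left side of \eqref{oneD} into the integral of
\[
G^{(2j)}(\xi)=2t(2t-1)\cdots(2t-2j+1)|\xi|^{2t-2j}\geq0
\]
against a nonnegative measure. This proves \eqref{good}.

\emph{Step 4. The Taylor remainder.}
Let $k=\lceil t\rceil$. The second alternative in \eqref{cond} says that $q\geq k-1$ if $k$ is even, and $q\geq k$ if $k$ is odd. In both cases $\binom qj\geq0$ for $0\leq j\leq k$.

Suppose $k$ is even, and write
\[
u^q=\sum_{j=0}^{k-1}\binom qj\phi^ju_0^{q-j}+F .
\]
By Lagrange's form of the remainder, $F=\binom qk\phi^k\zeta^{q-k}$ with $\zeta$ between $u_0$ and $u$. Hence $F\geq0$ and $F=O(|x|^{2k})$. Now \eqref{good} and \eqref{sign} give $(-\Delta)^t(u^q)(0)\geq0$.

Suppose $k$ is odd, and put $r=q-k+1\geq1$. The integral form of the remainder gives
\[
u^q=\sum_{j=0}^{k-2}\binom qj\phi^ju_0^{q-j}+\binom q{k-1}\phi^{k-1}\int(u_0+\tau\phi)^r\,d\varpi(\tau),
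\]
where $\varpi$ is a probability measure on $[0,1]$, equal to $\delta_1$ if $k=1$. Note that $u_0+\tau\phi=\int P_z^{-\lambda}d\nu_\tau(z)$ with $\nu_\tau=(1-\tau)\delta_{\bar y}+\tau\nu$. Let $\tilde\nu=\int\nu_\tau\,d\varpi(\tau)$. By Jensen's inequality,
\[
H:=\int P_z^{-r\lambda}\,d\tilde\nu(z)-\int(u_0+\tau\phi)^r\,d\varpi(\tau)\geq0 .
\]
Since $H$ is smooth and $H(0)=0$, we have $H=O(|x|^2)$. As $k-1$ is even, $F:=\binom q{k-1}\phi^{k-1}H$ is nonnegative and $O(|x|^{2k})$. So $(-\Delta)^tF(0)\leq0$ by \eqref{sign}. On the other hand, $u^q+F$ is a nonnegative combination of functions covered by \eqref{good}. Therefore $(-\Delta)^t(u^q)(0)\geq0$, and Theorem \ref{ThmC} is proved.

\section{Proof of Theorem \ref{ThmD}}
As in \cite{VZ}, we use two poles; we place them at $0$ and $\infty$. Keep $\lambda$ and $\kappa$ as above, so that now $q\lambda=\kappa$. Let $u=1+\xi$ with $\xi=|x|^{-2\lambda}$. Since $u_\varepsilon^q\to u^q$ in $\LL_{2t}$, it suffices to show that $(-\Delta)^t(u^q)$ is negative on some open subset of $\R^n\setminus\{0\}$.

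For non-integer $q>1$, the Mellin--Barnes form of the binomial series reads
\[
(1+\xi)^q=\sum_{0\leq j<q/2}\binom qj(\xi^j+\xi^{q-j})+\frac1{2\pi\Gamma(-q)}\int_\R\big|\Gamma(-\tfrac q2+i\tau)\big|^2\xi^{\frac q2+i\tau}d\tau .
\]
For $\xi<1$ this follows by summing the residues of $\Gamma(-w)\Gamma(w-q)\xi^w$ to the right of $\operatorname{Re}w=\frac q2$. The case $\xi>1$ follows by the symmetry $\xi\mapsto1/\xi$.

Put $g(w)=\Gamma(w+t)/\Gamma(w)$. The formula for the Fourier transform of a power gives
\[
(-\Delta)^t|x|^{-2w}=4^tg(w)g(\kappa-w)|x|^{-2w-2t},\qquad0<\operatorname{Re}w<\kappa ,
\]
while $1$ and $|x|^{-2\kappa}$ are annihilated away from the origin. The Mellin--Barnes integral converges absolutely in $\LL_{2t}$. Writing $\xi=e^\zeta$, we obtain $(-\Delta)^t(u^q)=4^t|x|^{-\kappa-2t}H(\zeta)$ for $x\neq0$, where
\begin{align*}
H(\zeta)={}&2\sum_{1\leq j<q/2}\binom qjg(\lambda j)\,g(\lambda(q-j))\cosh\big((\tfrac q2-j)\zeta\big)\\
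&+\frac1{2\pi\Gamma(-q)}\int_\R\big|\Gamma(-\tfrac q2+i\tau)\,g\big(\lambda(\tfrac q2+i\tau)\big)\big|^2e^{i\tau\zeta}d\tau .
\end{align*}
By Stirling's formula, $g(w)/w^t\to1$ as $|w|\to\infty$ in the right half plane, and the Gamma factor decays exponentially in $\tau$. This justifies the passages to the limit below. In both cases $\lambda\to\infty$ as $n\to\infty$.

\emph{Case (a).} Here $q\downarrow1$. For large $n$ the sum is empty and $\Gamma(-q)>0$. Moreover
\[
2\Gamma(-q)\lambda^{-2t}H(\zeta)\to f(\zeta):=\int_\R F(\tau)e^{i\tau\zeta}d\tau,\qquad F(\tau):=\frac{(\frac14+\tau^2)^{t-1}}{\cosh\pi\tau}.
\]
The even function $F$ is holomorphic and exponentially decaying in the strip $|\operatorname{Im}\tau|<\frac12$. Hence $2\pi F(i\sigma)=\int f(\zeta)\cosh(\sigma\zeta)\,d\zeta$ for $0\leq\sigma<\frac12$. If $f\geq0$, this gives $F(i\sigma)\geq F(0)>0$. But since $t>2$,
\[
F(i\sigma)=\frac{(\frac14-\sigma^2)^{t-1}}{\cos\pi\sigma}\to0\qquad\text{as }\sigma\uparrow\tfrac12 .
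\]
So $f(\zeta)<0$ for some $\zeta$, and $H(\zeta)<0$ for large $n$.

\emph{Case (b).} Now $\lambda^{-2t}H(\zeta)$ converges to
\[
H_\infty(\zeta)=\Sigma(\zeta)+\frac1{2\pi\Gamma(-q)}\int_\R F_q(\tau)e^{i\tau\zeta}d\tau,\qquad F_q(\tau):=\big|\Gamma(-\tfrac q2+i\tau)\big|^2\big(\tfrac{q^2}4+\tau^2\big)^t,
\]
where $0\leq\Sigma(\zeta)\leq2^{q+2}(q/2)^{2t}\cosh(q\zeta/2)$. With constants depending only on $q$, we have $F_q\leq C(\frac{q^2}4+1)^t$ on $[-1,1]$ and $F_q\geq C^{-1}(4q^2)^t$ on $[2q,2q+2]$. If $\Gamma(-q)<0$, it follows that $H_\infty(0)<0$ for large $t$. If $\Gamma(-q)>0$, we use
\[
\int_{-\pi}^\pi|\sin\zeta|\,e^{i\tau\zeta}d\zeta=\frac{2(1+\cos\pi\tau)}{1-\tau^2},
\]
which is bounded, and negative for almost every $|\tau|>1$. It gives $\int_{-\pi}^\pi H_\infty(\zeta)|\sin\zeta|\,d\zeta<0$ for large $t$. In either case $H_\infty$ is negative somewhere.

Finally let $q\in2\N+\frac12$, so that $\Gamma(-q)=-\pi/\Gamma(q+1)$. The reflection formula gives $|\Gamma(-\frac q2+i\tau)|\geq\pi e^{-\pi|\tau|}/\Gamma(1+\frac q2)$, and $\Gamma(1+\frac q2)^2\leq\Gamma(1+q)$ by log-convexity. Therefore
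\[
H_\infty(0)\leq\Sigma(0)-\int_0^\infty\tau^{2t}e^{-2\pi\tau}d\tau\leq2^{q+2}\Big(\frac q2\Big)^{2t}-\frac1{2\pi}\Big(\frac t{\pi e}\Big)^{2t}.
\]
This is negative for $t\geq9q$, because $\pi e<9$. Theorem \ref{ThmD} is proved.

\section{Proof of Theorem \ref{ThmE}}
In this section $\lambda=\frac n2-m=a-2$ and $q=\frac{n-6}{2\lambda}$. Thus $(q-1)\lambda=h-2$ and $(q-2)\lambda=h-a$. Note that $h\geq3$ and $2a$ are integers.

\emph{Step 1. Reduction to a moment inequality.}
As in Section 3, it suffices to consider finite sums of bubbles at $x=0$, with $u(0)=1$. Such a sum equals $I_{2m}f$ with $f\geq0$ smooth, bounded and integrable. So it has the form \eqref{nu} with a probability measure $\nu$ on $\R^n$. Since $6<2m$, this $\nu$ has finite sixth moments, and we may differentiate six times under the integral sign. Hence $(-\Delta)^3(u^q)(0)$ is a polynomial in the moments of $\nu$ of order at most six, and by approximation we may take $\nu$ finitely supported in $\R^n$. Conversely, every such $\nu$ defines a function $u\in\RR_m$ that is smooth near $0$.

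For $z\in\R^n$, the M\"obius map $Tx=(x-|x|^2z)/P_z(x)$ fixes $0$ and satisfies $P_{y+z}=P_z\cdot(P_y\circ T)$. The conformal covariance
\[
\Delta^3\big(P_z^{3-\frac n2}F\circ T\big)=P_z^{-3-\frac n2}(\Delta^3F)\circ T
\]
shows that translating $\nu$ does not change $(-\Delta)^3(u^q)(0)$. Write $\E$ for the $\nu$-average and $\rho=|y|^2$. A Dirac mass gives the value zero. So after a translation, a dilation and a rotation we may assume
\[
\E y=0,\qquad\E y_iy_j=\sigma_i\delta_{ij},\qquad\sum\sigma_i=1 .
\]
We discard the coordinates with $\sigma_i=0$. Define
\begin{gather*}
A=\E\rho^3,\qquad B_1=\E\rho^2,\qquad B_2=\sum_i\sigma_i\,\E\rho y_i^2,\\
C_1=|\E\rho y|^2,\qquad C_2=\sum_{i,j,k}(\E y_iy_jy_k)^2,\qquad D_l=\sum_i\sigma_i^l .
\end{gather*}

Let $(\cdot)_l$ be the rising factorial. On the unit sphere, the Taylor term of $u$ of degree $j$ is
\[
v_j=\E\sum_{0\leq i\leq j/2}\frac{(-1)^i(\lambda)_{j-i}}{i!\,(j-2i)!}(2x\cdot y)^{j-2i}\rho^i .
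\]
As $v_1=0$, the term of $u^q$ of degree six is $qv_6+\binom q2(2v_2v_4+v_3^2)+\binom q3v_2^3$. The spherical mean of $\prod_{i=1}^{2l}(2x\cdot y^{(i)})$ is $2^l/(\frac n2)_l$ times the sum, over all pairings of the indices, of the products of the paired inner products. Let $[F]$ denote $(\frac n2)_3$ times the spherical mean of $F$. Using $\frac n2=b+h$, this rule gives
\begin{align*}
-[v_6]&=\tfrac16\lambda ab\,h(h-1)(h-2)A,\\
-[v_2v_4]&=\tfrac12\lambda^2bh\big\{(h^2+h-2a)B_1+4abB_2\big\},\\
[v_3^2]&=\lambda^2b^2\big\{2(h^2+h-a)C_1+\tfrac43a^2C_2\big\},\\
-[v_2^3]&=\lambda^3\big\{h(h+1)(h+2)-b(3h+4)+6b^2(h+2)D_2-8b^3D_3\big\}.
\end{align*}
Adding up and dividing by $\frac16q\lambda(h-2)b^2$, we find that $(-\Delta)^3(u^q)(0)$ is a positive multiple of
\begin{equation}\label{S}
S:=c_0+\alpha(A-1)+\beta(B_1-1)-\gamma C_1+12ahB_2-4a^2C_2+\ell\big(8bD_3-6(h+2)D_2\big),
\end{equation}
where $c_0>0$ is given by \eqref{Phi} and
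\[
\alpha=\frac{ah(h-1)}b,\qquad\beta=\frac{3h(h^2+h-2a)}b,\qquad\gamma=6(h^2+h-a),\qquad\ell=a-h .
\]

\emph{Step 2. Necessity.}
Let $\nu$ be uniform on the vertices of a regular simplex inscribed in the unit sphere of $\R^N\subset\R^n$. Then $A=B_1=1$, $C_1=0$, $B_2=D_2=N^{-1}$, $D_3=N^{-2}$ and $C_2=N^{-1}-N^{-2}$. Thus $S=\Phi(1/N)$, which proves the necessity. From now on we assume $\Phi(1/N)\geq0$ for $1\leq N\leq n$.

\emph{Step 3. Three moment inequalities.}
Write $\langle f\rangle=\sum\sigma_if_i$, and put
\[
w_i=\frac{\E\rho y_i^2}{\sigma_i}-1,\quad\bar w=\langle w\rangle,\quad\bar\sigma=\langle\sigma\rangle=D_2,\quad V=\langle(\sigma-\bar\sigma)^2\rangle=D_3-\bar\sigma^2,\quad\sigma_*=\max\sigma_i .
\]
Then $B_1=1+\bar w$ and $B_2=\bar\sigma+\langle\sigma w\rangle$. We claim that
\begin{equation}\label{Bessel}
0\leq C_1\leq\sigma_*\bar w,\qquad A-1\geq C_1+2\bar w+\langle w^2\rangle,\qquad B_2\geq D_3+C_2 .
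\end{equation}
These follow from Bessel's inequality for the orthonormal system $\{1,\ y_k/\sqrt{\sigma_k}\}$ in $L^2(\nu)$. For the first, apply it to $\rho$. For the second, apply it to $\rho y_i$, keep the components along $1$ and $y_i$, and sum over $i$. For the third, apply it to $y_iy_j$, multiply by $\sigma_i$ and sum. This gives $B_2\geq D_3+\sum(\E y_iy_jy_k)^2\sigma_i/\sigma_k$, and we symmetrize in $i$ and $k$.

\emph{Step 4. The case $a\leq2h$.}
Here $\beta\geq0$, so $\Lambda:=2\alpha+\beta\geq2\alpha$. Direct expansion gives $\gamma-\alpha=\Lambda+G$ with $G=3\ell(h^2+h+2-2\ell)/b$. Since $12ah\geq4a^2$, \eqref{S} and \eqref{Bessel} yield
\[
S\geq c_0-6\ell(h+2)\bar\sigma+(12ah+8\ell b)D_3+\big\{\alpha\bar w^2+\Lambda\bar w-(\Lambda+G)C_1\big\}.
\]
If $\ell\leq0$, then $G\leq0$ and all four terms are nonnegative.

Let $0<\ell\leq h$. Then $\alpha\leq h^2$, and $0<G\leq3\alpha$ because $2\ell(h+1-\ell)\leq\frac12(h+1)^2\leq h^2(h-1)$. Hence
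\[
G\sigma_*-\Lambda(1-\sigma_*)\leq3\alpha\big(\tfrac32\sigma_*-\tfrac12\big)\leq3\alpha\sigma_*^{3/2},
\]
and the term in braces is at least $-\frac94\alpha\sigma_*^3\geq-\frac94h^2D_3$. Next,
\[
12ah+8\ell b-\tfrac94h^2=\tfrac{39}4h^2+(20h-8)\ell+8\ell^2\geq30\ell^2 .
\]
Finally, $b\leq2h-1$ implies $c_0\geq\frac3{10}(h+2)^2$. Indeed, $c_0\geq\frac{39}5$ if $h=3$. If $h\geq4$, the first and third terms of $c_0$ are at least $\frac19(h+2)^2$ and $\frac15(h+2)^2$. Since $D_3\geq\bar\sigma^2$, we conclude that $S\geq\frac3{10}(h+2-10\ell\bar\sigma)^2\geq0$.

\emph{Step 5. The case $a>2h$: bounds on the parameters.}
Now $n>16$, so $\Phi(\frac1{10})\geq0$. We have
\[
100\,\Phi(\tfrac1{10})=100c_0-28a^2+(52h-128)a+60h^2+128h,
\]
which decreases in $a$ for $a\geq h$. At $a=4h-4$, with $j=h-3\geq0$, it equals
\[
-b^{-2}\big(380j^4+4496j^3+13780j^2+16888j+7656\big)<0 .
\]
Therefore $2h+\frac12\leq a\leq4h-\frac92$. Put
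\[
K=\frac{c_2}\alpha,\qquad k=\frac{4a(a-3h)}\alpha=\frac{4b(a-3h)}{h(h-1)},\qquad L=2+\frac\beta\alpha=2+\frac{3(h^2+h-2a)}{a(h-1)} .
\]
We claim that
\begin{equation}\label{param}
\gamma\leq6\alpha,\qquad k^2\leq2K,\qquad5k+72\leq K,\qquad L\geq\frac{k_+}9+\frac{35}{36},\qquad\Phi'(\tfrac19)\geq0 .
\end{equation}
The first inequality follows from $\gamma\leq6h(h-1)$.

For the second, $c_2\geq4a(2b+1)$ and $|a-3h|\leq h-\frac12$ give $\frac{k^2}{2K}\leq\frac{2b}{2b+1}\big(1+\frac1{4h(h-1)}\big)$. This is at most $1$ because $b\leq2h(h-1)$.

For the third, $\frac ba(a-h)\geq b-h$ gives $K-5k\geq\frac{4b(13h-4-2b)}{h(h-1)}$. The right side is concave in $b$, and it is at least $72$ at $b=2h-1$ and at $b=4h-4$.

For the fourth, $a\leq4h-4$ gives $k_+\leq16(1-\frac4h)_+$ and $L\geq\frac{11}4-\frac{15}{4(h-1)}+\frac3{2(h-1)^2}$. If $h=3$, then $k_+=0$ and $L\geq\frac54$. If $h\geq4$, use $\frac{64}{9h}\geq\frac{15}{4(h-1)}$.

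For the fifth, $9\Phi'(\frac19)=-12a^2+(38h-124)a+54h^2+124h$ is concave in $a$ and positive at $a=0$. At $a=4h-\frac92$ it equals $14h^2-111h+315>0$.

\emph{Step 6. The case $a>2h$: bounds on the eigenvalues.}
Let $z=(\bar\sigma-\frac19)_+$. We show that
\begin{equation}\label{eig}
\Phi(\bar\sigma)\geq c_2\big(z^2-\tfrac29V\big),\qquad\sigma_*\leq\tfrac7{36}+z+\tfrac87\sqrt V .
\end{equation}
If $\bar\sigma\geq\frac19$, the first inequality follows from $\Phi(\frac19)\geq0$ and $\Phi'(\frac19)\geq0$. Otherwise, since $\bar\sigma\geq\frac1n$, we have $\frac1{N+1}\leq\bar\sigma\leq\frac1N$ for some integer $9\leq N<n$. As $\Phi\geq0$ at both endpoints,
\[
\Phi(\bar\sigma)\geq-c_2\Theta,\qquad\Theta:=\big(\tfrac1N-\bar\sigma\big)\big(\bar\sigma-\tfrac1{N+1}\big).
\]
Let $\omega(\xi)=\{\xi\}(1-\{\xi\})$, where $\{\xi\}$ is the fractional part. This is a concave increasing function of $\operatorname{dist}(\xi,\mathbb Z)$ vanishing at $0$, so it is subadditive. Moreover $\omega(2\tau-\tau^2)\leq2\tau(1-\tau)^2$ for $\tau\geq0$, since the left side equals $\tau(2-\tau)(1-\tau)^2$ for $\tau\leq2$ and never exceeds $\frac14$. The numbers $\tau_i=\sigma_i/\bar\sigma$ satisfy $\sum(2\tau_i-\tau_i^2)=1/\bar\sigma$. Hence
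\[
\frac{N(N+1)\Theta}{\bar\sigma^2}=\omega\Big(\frac1{\bar\sigma}\Big)\leq2\sum\tau_i(1-\tau_i)^2=\frac{2V}{\bar\sigma^3}.
\]
Thus $\Theta\leq2V/N\leq\frac29V$, as required.

For the second inequality, write $\sigma_*=\frac19+z+\frac v{12}$. There is nothing to prove if $v\leq1$. If $v>1$, then $V\geq\sigma_*(\sigma_*-\bar\sigma)^2\geq\frac{3v+4}{36}\cdot\frac{v^2}{144}$, and the claim follows from
\[
16v^2(3v+4)-441(v-1)^2=(v-\tfrac72)^2(48v-41)+7v+\tfrac{245}4>0 .
\]

\emph{Step 7. The case $a>2h$: conclusion.}
By \eqref{S}, \eqref{Bessel} and $\gamma\leq6\alpha$,
\[
\frac S\alpha\geq\frac{\Phi(\bar\sigma)}\alpha+KV+\langle w^2\rangle-k\langle\sigma w\rangle+(L-5\sigma_*)\bar w .
\]
Completing the square gives $\langle w^2\rangle-k\langle\sigma w\rangle\geq\bar w^2-k\bar\sigma\bar w-\frac14k^2V$. Put $Z=k\bar\sigma+5\sigma_*-L$. Using $\bar w\geq0$, \eqref{param} and \eqref{eig}, we obtain
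\[
\frac S\alpha\geq K\big(z^2+\tfrac5{18}V\big)-\tfrac14Z_+^2 .
\]
Since $k\bar\sigma\leq\frac19k_++kz$, the same bounds give $Z\leq(k+5)z+\frac{40}7\sqrt V$. As $\frac{18}5(\frac{40}7)^2<119$, the Cauchy--Schwarz inequality yields
\[
Z_+^2\leq\big((k+5)^2+119\big)\big(z^2+\tfrac5{18}V\big).
\]
Finally, $(k+5)^2+119=k^2+2(5k+72)\leq4K$ by \eqref{param}. Hence $S\geq0$, and Theorem \ref{ThmE} is proved.

\section{Proof of Theorem \ref{ThmF}}
We lower the growth of $T_s$ by iteration. For $p>1$ this is in the spirit of the bootstrap in \cite{AGHW,Yang}. Suppose that $T_s(R)=O(R^b)$ for some $b\in[1,2s]$; this holds initially with $b=2s$. Testing \eqref{PDE} with a rescaled cut-off function and using \eqref{decay}, we get
\begin{equation}\label{6-1}
\mu(B_{2R})\leq CR^{n-2s}T_s(R)\leq CR^{n-2s+b}.
\end{equation}
Let $\|u\|_{r,R}$ be the $L^r$ mean of $u$ over $B_{2R}\setminus B_R$, and put $\delta_0=(d+2s\min\{1,p\})/p>0$. For large $R$, the hypothesis on $\mu$ and \eqref{6-1} give
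\[
\|u\|_{p,R}\leq CR^{(b-2s-d)/p}\leq CR^{b-\delta_0}.
\]
If $p\geq1$, it follows that $\|u\|_{1,R}\leq CR^{b-\delta}$ with $\delta=\delta_0$.

If $p<1$, fix $r>1$ with $n(1-\frac1r)<2s$ and use Lemma \ref{split} with $t=0$. We have $\Psi_R=R^{2s-n}\Psi_1(\cdot/R)$, where $\Psi_1\in L^r$ decays exponentially. By Minkowski's inequality and \eqref{6-1},
\[
\|u\|_{r,R}\leq CT_s(R)+CR^{2s-n}\int\Big(1+\frac{|y|}R\Big)^{-n-1}d\mu(y)\leq CR^b .
\]
H\"older's inequality with $1=\frac\theta p+\frac{1-\theta}r$ now gives $\|u\|_{1,R}\leq CR^{b-\delta}$ with $\delta=\theta\delta_0$.

In both cases $\delta>0$ is independent of $b$. Thus $M(R)=O(R^{b'})$ with $b'=\max\{1,b-\delta\}<2s$, and \eqref{2-2} gives $T_s(R)=O(R^{b'})$. After finitely many steps $T_s(R)=O(R)$, so condition (e) of Theorem \ref{ThmB} holds.

If $c>0$ there, then $\mu\geq C^{-1}|x|^d$ near infinity, with $d>-2s$. For $2s<n$ this makes $I_{2s}\mu\equiv+\infty$, and for $2s\geq n$ it contradicts $\mu=0$. Hence $c=0$, and Theorem \ref{ThmF} is proved.

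\section{Appendix: Ball averages along a sequence}
For integer orders, the ring condition of \cite{CDM} involves only local averages along a sequence of radii. For fractional orders, whether this is enough depends on the parity of the integer part $[s]$.

\begin{thm}
Assume $s>1$ and $s\notin\N$. If $[s]$ is even, the conditions of Theorem \ref{ThmB} are equivalent to $\liminf_{R\to\infty}R^{-2}M(R)=0$. If $[s]$ is odd, then \eqref{PDE} has a smooth solution $u\geq0$ with $\liminf_{R\to\infty}M(R)=0$ that satisfies none of them.
\end{thm}

\begin{proof}
Let $0\leq\eta\in C_c^\infty$ with $\eta\not\equiv0$. By \eqref{kernel}, outside the support of $\eta$ the function $(-\Delta)^s\eta$ is a positive multiple of $(-1)^{[s]+1}|x|^{-n-2s}*\eta$.

If $[s]$ is even, take $\eta$ supported in $B_{1/2}$ and test \eqref{PDE} with $\eta(\cdot/R)$. This gives
\[
R^{2s}\int_{|x|>R}\frac{u(x)}{|x|^{n+2s}}\,dx\leq CM(R).
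\]
So $T_s(R)$ and $M(R)$ are comparable, and the first claim follows.

If $[s]$ is odd, take $\eta$ supported in $\{1<|x|<2\}$. Then $(-\Delta)^s\eta$ is positive outside this annulus. For some $C_0>0$, it is at least $C_0^{-1}$ on $B_{1/2}$ and at least $-C_0$ everywhere. Choose $\varrho\in(0,1)$ with $\frac\varrho{1-\varrho}\geq C_0^2$, and radii $R_1=1$, $R_{k+1}\geq4R_k$. Put
\[
u=\sum_{k\geq1}\varrho^kR_k^{2s}\,\eta(\cdot/R_k).
\]
The series converges in $\LL_{2s}$, and $(-\Delta)^su=\sum\varrho^k\big((-\Delta)^s\eta\big)(\cdot/R_k)$. At any point at most one term is negative, and the later terms outweigh it. Thus $(-\Delta)^su\geq0$. Taking each $R_{k+1}$ large enough, we get $M(R_{k+1})\leq1/k$. Finally, $u\not\equiv0$ vanishes on $B_1$, so condition (e) fails.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGHW} W. Ao, M. del Mar Gonz\'alez, A. Hyder and J. Wei, \emph{Removability of singularities and superharmonicity for some fractional Laplacian equations}, arXiv:2001.11683.
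\bibitem{CDQ} D. Cao, W. Dai and G. Qin, \emph{Super poly-harmonic properties, Liouville theorems and classification of nonnegative solutions to equations involving higher-order fractional Laplacians}, arXiv:1905.04300.
\bibitem{CDM} G. Caristi, L. D'Ambrosio and E. Mitidieri, \emph{Representation formulae for solutions to some classes of higher order systems and related Liouville theorems}, Milan J. Math. 76 (2008), 27--67.
\bibitem{FWX} M. Fazly, J. Wei and X. Xu, \emph{A pointwise inequality for the fourth-order Lane--Emden equation}, Anal. PDE 8 (2015), 1541--1563.
\bibitem{FH} C. H. FitzGerald and R. A. Horn, \emph{On fractional Hadamard powers of positive definite matrices}, J. Math. Anal. Appl. 61 (1977), 633--642.
\bibitem{GM} M. J. Gursky and A. Malchiodi, \emph{A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. 17 (2015), 2137--2173.
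\bibitem{LX} M. Li and X. Xu, \emph{On positivity of the $Q$-curvatures of conformal metrics}, J. Funct. Anal. 289 (2025), 111011.
\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.
\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. 73 (1998), 206--231.
\bibitem{LSZ} J. Liu, H.-R. Sun and Z. Zhang, \emph{Sixth-order $Q$-curvature of conformally Euclidean metrics: improved dimensional thresholds, quantitative lower bounds and applications}, arXiv:2611.29534.
\bibitem{NY} Q. A. Ng\^o and D. Ye, \emph{Existence and non-existence results for the higher order Hardy--H\'enon equation revisited}, arXiv:2007.09652.
\bibitem{VZ} J. V\'etois and S. Zeitler, \emph{Positivity and non-positivity results for the sixth-order $Q$-curvature of conformal metrics in $\R^n$}, arXiv:2607.18205.
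\bibitem{WX} J. Wei and X. Xu, \emph{Classification of solutions of higher order conformally invariant equations}, Math. Ann. 313 (1999), 207--228.
\bibitem{Xu} M. Xu, \emph{On super polyharmonic property of high-order fractional Laplacian}, arXiv:2203.10208.
\bibitem{Yang} H. Yang, \emph{Liouville-type theorems, radial symmetry and integral representation of solutions to Hardy--H\'enon equations involving higher order fractional Laplacians}, arXiv:2109.09441.
\end{thebibliography}

\end{document}
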